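\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\DTC}{\mathrm{DTC}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Errd}{\mathrm{Err}_d}
\newcommand{\ErrD}{\mathrm{Err}_{\mathrm{D}}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\dbar}{\overline{d_n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{{S^{\mathrm{c}}}}

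\title{Random cuts and mixtures of product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austin proved that a joint distribution of $n$ random variables with dual total correlation $o(n)$ is a low-information mixture of measures that are close to products in a transportation metric. This hypothesis is sufficient but not necessary. We replace it with conditions that are both, stated in terms of a random cut of the coordinates into two sets.

For the Hamming metric on finite alphabets, such a mixture exists if and only if, for most cuts, the distribution is close to one that has little mutual information across that cut. The bounds do not depend on the alphabets, and the error has the optimal square-root order. The same statement is false for general metrics.

When closeness to a product is measured by relative entropy, we allow arbitrary standard Borel alphabets. We show that a gap in Shearer's inequality determines the least cost of such a mixture up to a factor of $3$.
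\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ have distribution $\mu$ on a product $\prod_iK_i$ of standard Borel spaces. This paper asks when $\mu$ can be brought close to a product measure by conditioning on a small amount of information.

When each $K_i$ has a complete and separable metric $d_i$ of diameter at most $1$, put $d_n(x,x'):=\frac1n\sum_id_i(x_i,x_i')$. The transportation distance $\dbar(\mu,\lambda)$ is the infimum of $\int d_n$ over all couplings of $\mu$ and $\lambda$.

A \textbf{product approximation} of $\mu$ is a representation $\mu=\int\mu_y\,\nu(\mathrm{d}y)$ as a mixture, together with a measurable family $(\xi_y)$ of product measures. Let $Y\sim\nu$, and let $X$ have conditional distribution $\mu_Y$ given $Y$. The \textbf{information}, \textbf{transportation error} and \textbf{entropy error} of the approximation are
\[
\Inf:=\rmI(X\,;\,Y),\qquad \Errd:=\E\,\dbar(\mu_Y,\xi_Y),\qquad \ErrD:=\E\,\rmD(\mu_Y\,\|\,\xi_Y).
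\]
Marton's inequality, recalled in Section~\ref{sec:background}, gives $\Errd\le\sqrt{\ErrD/2n}$.

Two sufficient conditions for a good product approximation are classical or well known. They use the total correlation and the dual total correlation, which for finite alphabets are
\[
\TC(\mu)=\sum_i\rmH(X_i)-\rmH(X),\qquad \DTC(\mu)=\rmH(X)-\sum_i\rmH(X_i\,|\,X_{[n]\setminus i}).
\]
The trivial mixture has $\Inf=0$ and $\ErrD=\TC(\mu)$. Austin's theorem \cite[Theorem A]{Aus20} says that if $\DTC(\mu)\le\delta^3n$, then some product approximation has $\Inf\le\DTC(\mu)$ and $\Errd<2\delta$.

Neither condition is necessary. Suppose that half of the coordinates are copies of one random bit, and the other half are uniform bits subject to one parity check. Then TC and DTC are both of order $n$, although revealing one bit leaves a measure within distance $1/n$ of a product. Austin draws attention to this kind of gap, and notes that DTC has no useful continuity in $\dbar$.

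We close the gap by looking at cuts. For a measure $\lambda$ on $\prod_iK_i$ and $S\subseteq[n]$, let $\rmI_\lambda(S)$ be the mutual information under $\lambda$ between the coordinates in $S$ and those in $\Sc$. Define the \textbf{cut information} and the \textbf{cut defect} of $\mu$ by
\[
\Cut(\mu):=2^{-n}\sum_{S\subseteq[n]}\rmI_\mu(S),\qquad
\Def(\mu):=2^{-n}\sum_{S\subseteq[n]}\ \inf_\lambda\Big[\dbar(\mu,\lambda)+\frac1n\rmI_\lambda(S)\Big].
\]
The measure $\lambda$ may be chosen afresh for each cut. We always have
\begin{equation}\label{eq:chain}
n\cdot\Def(\mu)\le\Cut(\mu)\le\min\{\TC(\mu),\DTC(\mu)\},
\end{equation}
and both inequalities can be very far from equalities (Lemma~\ref{lem:ineqs} and Example~\ref{ex:gain}). Our main result says that the cut defect decides whether the conclusion of Austin's theorem holds.

\paragraph{Theorem A.}
\emph{Let each $K_i$ be a finite set with its discrete metric, and let $\eps:=\Def(\mu)$.}
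\begin{enumerate}
\item[(a)] \emph{Some product approximation of $\mu$ has $\Inf\le2\eps n$ and $\Errd\le64\sqrt\eps$.}
\item[(b)] \emph{Every product approximation of $\mu$ satisfies $\eps\le\Inf/n+2\,\Errd$.}
\end{enumerate}

So a sequence of measures, on finite alphabets that may grow arbitrarily fast, has product approximations with $\Inf=o(n)$ and $\Errd=o(1)$ if and only if its cut defect tends to $0$. The order $\sqrt\eps$ is optimal, even if the information may be any fixed multiple of $\eps n$ (Example~\ref{ex:pairs}). One might hope for Theorem A with arbitrary metrics of diameter at most $1$, but Proposition~\ref{prop:metrics} disproves this.

Our second theorem treats the entropy error, and holds for all standard Borel alphabets. Fix $0<t<1$, and let $S$ contain each index independently with probability $t$. For finite alphabets, put
\begin{equation}\label{eq:shearer}
\Gamma_t(\mu):=\frac{\E\,\rmH(X_S)-t\,\rmH(X)}{t(1-t)},
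\end{equation}
where $\E$ averages over $S$. The numerator is the gap in Shearer's inequality for this random set. Definition~\ref{dfn:gamma} extends $\Gamma_t$ to general alphabets, and $\Gamma_{1/2}=2\,\Cut$.

\paragraph{Theorem B.}
\emph{Let the spaces $K_i$ be standard Borel, and let $0<t<1$.}
\begin{enumerate}
\item[(a)] \emph{Some product approximation of $\mu$ has $\Inf=t\,\Gamma_t(\mu)$ and $\ErrD=\Gamma_t(\mu)$.}
\item[(b)] \emph{Every product approximation of $\mu$ satisfies $\Gamma_t(\mu)\le\Inf/t+\ErrD/(1-t)$.}
\end{enumerate}

For each $t$, neither value in (a) can be multiplied by a constant less than $1$, even if the other is multiplied by a large constant (Examples~\ref{ex:bit} and~\ref{ex:pairs}). Taking $t=1/2$ gives
\begin{equation}\label{eq:three}
\Cut(\mu)\le\inf\,(\Inf+\ErrD)\le3\,\Cut(\mu),
\end{equation}
where the infimum is over product approximations. It also gives an approximation with
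\[
\Inf=\Cut(\mu)\quad\text{and}\quad\Errd\le\sqrt{\Cut(\mu)/n}
\]
for any choice of the metrics $d_i$. By \eqref{eq:chain}, this contains Austin's theorem in its full generality. Theorem B also gives a positive answer, for this family of gaps, to his question whether other entropy gaps have a structure theory like that of DTC \cite[Section 9.3]{Aus20}.

The table compares the four hypotheses.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Hypothesis & Information & Error & Necessary?\\ \hline
$\TC=o(n)$ & $0$ & $\ErrD=\TC$ & no\\ \hline
$\DTC=o(n)$ \cite{Aus20} & $\le\DTC$ & $\Errd\le2(\DTC/n)^{1/3}$ & no\\ \hline
$\Cut=o(n)$ & $\Cut$ & $\ErrD=2\,\Cut$ & yes, for $\ErrD=o(n)$\\ \hline
$\Def=o(1)$ & $\le2n\cdot\Def$ & $\Errd\le64\sqrt{\Def}$ & yes, for $\Errd=o(1)$\\ \hline
\end{tabular}
\end{center}

\subsection*{Relation to previous work}

TC is due to Watanabe \cite{Wat60} and DTC to Han \cite{Han75}. The gaps in the inequalities of Han and Shearer \cite{Han78,CGFS86} were studied by Madiman and Tetali \cite{MT10}. See \cite{JKCP26} for the cases of equality, and \cite{EFKY16} for a stability theorem about projections of sets. Averages of mutual information over cuts were introduced by Tononi, Sporns and Edelman \cite{TSE94}, and $\Cut$ is one of the `intricacies' of Buzzi and Zambotti \cite{BZ09}.

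The closest earlier result is Austin's theorem. Its proof conditions on a few coordinates, a method that goes back to Dueck \cite{Due81} and is now often called pinning \cite{RT12}. Other low-information decompositions control covariances \cite{Eld18,EM21} or concentration \cite{Aus18} within the components.

Entropies of random subfamilies also govern parallel sampling by masked diffusion. Chen, Cong and Li \cite{CCL25} bound the number of sampling rounds using TC and DTC. Dmitriev, Huang and Wei \cite{DHW26} and Wainwright \cite{Wai26} use refined quantities that can be much smaller than both. Those bounds concern samplers with many rounds, whereas a product approximation generates all coordinates independently once $Y$ is known.

Our proofs borrow three further ideas. The mixture in Theorem B is a variant of the systematic-scan Gibbs sampler \cite{GG84}, in which some coordinates are discarded instead of being updated. The proof of Theorem A uses Marton's sequential coupling \cite{Mar86,Mar96}, run in a random order. It also passes from mutual information to Hellinger distance in order to use the triangle inequality, as is done in communication complexity \cite{BJKS04}.

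\bigskip
\noindent{\bf\large Part I: Information across random cuts}

\section{Background from information theory}\label{sec:background}

Logarithms are natural. We write $X_T=(X_i)_{i\in T}$, $X_{<i}=X_{[i-1]}$ and $X_{>i}=X_{\{i+1,\dots,n\}}$. The marginal of $\mu$ on the coordinates in $T$ is $\mu_T$. For $i\notin T$, the kernel $\mu_{i|T}(\,\cdot\,|\,x_T)$ is a conditional distribution of $X_i$ given $X_T$.

We use the chain rules and data processing inequalities for mutual information and Kullback--Leibler divergence, and the convexity of the divergence. Any random variables satisfy
\begin{equation}\label{eq:condition}
\rmI(U\,;\,U'\,|\,Y)\le\rmI(U\,;\,U',Y)\le\rmI(U\,;\,U')+\rmI(U,U'\,;\,Y).
\end{equation}
For general alphabets, and for any ordering of the coordinates,
\begin{equation}\label{eq:TCDTC}
\TC(\mu)=\sum_i\rmI(X_i\,;\,X_{<i}),\qquad\DTC(\mu)=\sum_i\rmI(X_i\,;\,X_{[n]\setminus i}\,|\,X_{<i}).
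\end{equation}
Also, $\TC(\mu)\le\rmD(\mu\,\|\,\xi)$ for every product measure $\xi$. See \cite[Sections 4 and 5]{Aus20} for these facts.

\begin{prop}[Marton \cite{Mar86,Mar96}; see {\cite[Section 7]{Aus20}}]\label{prop:Marton}
If $\xi$ is a product measure and $\lambda$ is any probability measure on $\prod_iK_i$, then $\dbar(\lambda,\xi)\le\sqrt{\rmD(\lambda\,\|\,\xi)/2n}$.
\end{prop}

For non-negative vectors $p,q$ on a finite set, the Hellinger distance is $h(p,q):=\|\sqrt p-\sqrt q\|_2$. For probability vectors,
\begin{equation}\label{eq:hell}
\tfrac12\|p-q\|_1\le h(p,q)\quad\text{and}\quad h(p,q)^2\le\rmD(p\,\|\,q).
\end{equation}

\section{Shearer gaps}

\subsection{Definition}

For $S\subseteq[n]$, abbreviate $S_i:=S\cap[i-1]$. In this section and the next, $S$ is fixed inside each mutual information, and $\E_t$ denotes an average over a set $S$ that contains each index independently with probability $t$.

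\begin{dfn}\label{dfn:gamma}
For $0<t<1$, let
\[
\Gamma_t(\mu):=\E_t\sum_{i=1}^n\rmI(X_i\,;\,X_{>i}\,|\,X_{S_i}).
\]
\end{dfn}

The $i^{\mathrm{th}}$ summand depends on $S$ only through $S_i$, which is independent of the event $\{i\in S\}$. So restricting the sum to $i\in S$ multiplies its average by $t$, and restricting it to $i\notin S$ multiplies its average by $1-t$. We use this observation repeatedly.

\subsection{Basic identities and inequalities}

\begin{lem}\label{lem:identities}
We have
\begin{equation}\label{eq:forward}
(1-t)\,\Gamma_t(\mu)=\E_t\sum_{i=1}^n\rmI(X_i\,;\,X_{<i}\,|\,X_{S_i}).
\end{equation}
Moreover $\Gamma_{1/2}=2\,\Cut$, and \eqref{eq:shearer} holds when the alphabets are finite.
\end{lem}

\begin{proof}
Fix $S$. Let $Q$ be the distribution obtained by drawing $x_1,\dots,x_n$ in turn, with $x_i\sim\mu_{i|S_i}(\,\cdot\,|\,x_{S_i})$. The chain rule in increasing order gives
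\[
\rmD(\mu\,\|\,Q)=\sum_{i=1}^n\rmI(X_i\,;\,X_{<i}\,|\,X_{S_i}).
\]
Under $Q$, the tuple $x_S$ has distribution $\mu_S$, and the other coordinates are conditionally independent given $x_S$. Apply the chain rule again, exposing $x_S$ first and then the other coordinates in decreasing order. This gives
\[
\rmD(\mu\,\|\,Q)=\sum_{i\notin S}\rmI(X_i\,;\,X_{>i}\,|\,X_{S_i}).
\]
Averaging the two formulae over $S$ proves \eqref{eq:forward}.

Next, the chain rule for $\rmD(\mu\,\|\,\mu_S\times\mu_\Sc)$ reads
\[
\rmI_\mu(S)=\sum_{i\in S}\rmI(X_i\,;\,X_{<i}\,|\,X_{S_i})+\sum_{i\notin S}\rmI(X_i\,;\,X_{<i}\,|\,X_{(\Sc)_i}).
\]
When $t=1/2$, each sum has average $\Gamma_{1/2}/4$ by \eqref{eq:forward}.

Finally, for finite alphabets the right-hand side of \eqref{eq:forward} is $\E_t\sum_i\rmH(X_i\,|\,X_{S_i})-\rmH(X)$. This equals $t^{-1}\E_t\rmH(X_S)-\rmH(X)$, because $\rmH(X_S)=\sum_{i\in S}\rmH(X_i\,|\,X_{S_i})$.
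\end{proof}

\begin{lem}\label{lem:ineqs}
We have $(1-t)\Gamma_t\le\TC$ and $t\,\Gamma_t\le\DTC$. In particular, \eqref{eq:chain} holds.
\end{lem}

\begin{proof}
The $i^{\mathrm{th}}$ term of \eqref{eq:forward} is at most $\rmI(X_i\,;\,X_{<i})$, which gives the first bound. For the second,
\[
t\,\Gamma_t\le\E_t\sum_{i\in S}\rmI(X_i\,;\,X_{[n]\setminus i}\,|\,X_{S_i}).
\]
For each $S$, this sum is part of the formula \eqref{eq:TCDTC} for DTC in an ordering that lists $S$ first. To obtain \eqref{eq:chain}, take $t=1/2$, and take $\lambda=\mu$ in the definition of $\Def$.
\end{proof}

\bigskip
\noindent{\bf\large Part II: Structure of measures with little information across cuts}

\section{Approximation in relative entropy}

\subsection{Proof of Theorem B(a)}

First fix $S\subseteq[n]$. Starting from $X\sim\mu$, visit the indices $i\in S$ in increasing order, and use fresh randomness to draw
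\[
Y_i\sim\mu_{i|S_i\cup\{i+1,\dots,n\}}(\,\cdot\,|\,Y_{S_i},X_{>i}).
\]
For every $i$, we claim that
\begin{equation}\label{eq:stationary}
(Y_{S_i},X_i,X_{>i})\ \text{has the same distribution as}\ (X_{S_i},X_i,X_{>i}).
\end{equation}
This is trivial for $i=1$. To pass from $i$ to $i+1$, we either discard $X_i$ (if $i\notin S$) or replace it by a sample from its correct conditional distribution (if $i\in S$). So the claim follows by induction. The same argument shows that $(Y_{S_i},Y_i,X_{>i})$ has that distribution when $i\in S$. Therefore
\begin{equation}\label{eq:info}
\rmI(X\,;\,Y_S)=\sum_{i\in S}\rmI(X\,;\,Y_i\,|\,Y_{S_i})=\sum_{i\in S}\rmI(X_{>i}\,;\,Y_i\,|\,Y_{S_i})=\sum_{i\in S}\rmI(X_i\,;\,X_{>i}\,|\,X_{S_i}).
\end{equation}

Let $\mu_y$ be the conditional distribution of $X$ given $Y_S=y$, and let
\[
\xi_y:=\prod_{i=1}^n\mu_{i|S_i}(\,\cdot\,|\,y_{S_i}).
\]
All the variables $Y_k$ with $k\ge i$ are generated from $(Y_{S_i},X_{>i})$ and fresh randomness. Hence the conditional distribution of $X_i$ given $(Y_S,X_{>i})$ is its conditional distribution given $(Y_{S_i},X_{>i})$. By \eqref{eq:stationary}, this is $\mu_{i|S_i\cup\{i+1,\dots,n\}}(\,\cdot\,|\,Y_{S_i},X_{>i})$. The chain rule in decreasing order, and \eqref{eq:stationary} once more, now give
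\begin{equation}\label{eq:error}
\E\,\rmD(\mu_{Y_S}\,\|\,\xi_{Y_S})=\sum_{i=1}^n\rmI(X_i\,;\,X_{>i}\,|\,X_{S_i}).
\end{equation}

Finally, choose $S$ at random with density $t$, independently of $X$, and use $Y:=(S,Y_S)$ as the mixing variable. Then $\Inf$ is the average of \eqref{eq:info}, which is $t\,\Gamma_t$, and $\ErrD$ is the average of \eqref{eq:error}, which is $\Gamma_t$. \qed

\subsection{Proof of Theorem B(b)}

Consider any product approximation with mixing variable $Y$. We may assume that $\Inf<\infty$. Expanding $\rmI(X_i\,;\,X_{<i},Y\,|\,X_{S_i})$ in two ways gives
\begin{align*}
\rmI(X_i\,;\,X_{<i}\,|\,X_{S_i})+\rmI(X_i\,;\,Y\,|\,X_{<i})
&=\rmI(X_i\,;\,Y\,|\,X_{S_i})+\rmI(X_i\,;\,X_{<i}\,|\,X_{S_i},Y)\\
&\le\rmI(X_i\,;\,Y\,|\,X_{S_i})+\rmI(X_i\,;\,X_{<i}\,|\,Y).
\end{align*}
Sum over $i$ and average over $S$. By \eqref{eq:forward} and \eqref{eq:TCDTC}, we obtain
\[
(1-t)\Gamma_t+\Inf\le t^{-1}\E_t\rmI(X_S\,;\,Y)+\E\,\TC(\mu_Y)\le\Inf/t+\ErrD.
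\]
This re-arranges to the required inequality. \qed

\medskip
The two parts together estimate the best trade-off between information and error.

\begin{cor}\label{cor:tradeoff}
Let $\kappa>0$ and $t:=1/(1+\kappa)$. Then
\[
(1-t)\Gamma_t\le\inf\,(\kappa\cdot\Inf+\ErrD)\le\Big(2+\frac1\kappa\Big)(1-t)\Gamma_t.
\]
\end{cor}

The two sides differ by a factor of at most $3$ for all $\kappa\ge1$. The case $\kappa=1$ is \eqref{eq:three}.

\section{Approximation in transportation}

In this section each $K_i$ is finite and has its discrete metric. We now regard $S$ as a random variable, and show any conditioning on it explicitly.

\subsection{Proof of Theorem A(b)}

Given a product approximation, let $V\sim\xi_Y$ be conditionally independent of $X$ given $Y$. For a fixed cut $S$, let $\lambda$ be the distribution of $(X_S,V_\Sc)$. Data processing gives $\rmI_\lambda(S)\le\rmI(X\,;\,Y)$.

Given $Y=y$, the pair $(X_S,V_\Sc)$ has distribution $(\mu_y)_S\times(\xi_y)_\Sc$. This measure is within $\dbar(\mu_y,\xi_y)$ of $\xi_y$, and hence within $2\dbar(\mu_y,\xi_y)$ of $\mu_y$. Averaging over $y$ gives $\dbar(\mu,\lambda)\le2\,\Errd$. So every term in the definition of $\Def(\mu)$ is at most $\Inf/n+2\,\Errd$. \qed

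\subsection{Reduction to one side of the cut}

The infima in the definition of $\eps=\Def(\mu)$ are attained, by compactness. If $\eps=0$, then $\rmI_\mu(S)=0$ for every $S$, so $\mu$ is a product and there is nothing to prove. Assume that $\eps>0$.

Choose a minimizer for each cut, and couple it optimally to $\mu$. This provides random variables $(X,Z,S)$ such that $X\sim\mu$, the set $S$ is uniform and independent of $X$, and
\begin{equation}\label{eq:ab}
a:=\E\,d_n(X,Z)\quad\text{and}\quad b:=\frac1n\rmI(Z_S\,;\,Z_\Sc\,|\,S)\quad\text{satisfy}\quad a+b=\eps.
\end{equation}
Since $a\le1$, we also have $a\le\sqrt\eps$. The main step concerns just the coordinates in $S$.

\begin{prop}\label{prop:side}
After enlarging the probability space, there are finite-valued random variables $W$ and $V_S=(V_i)_{i\in S}$, with $V_i\in K_i$, such that
\begin{enumerate}
\item[(i)] $\rmI(Z_S\,;\,W\,|\,S)\le\eps n$;
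\item[(ii)] the coordinates of $V_S$ are conditionally independent given $(S,W)$;
\item[(iii)] $\E\,|\{i\in S:\ V_i\ne Z_i\}|\le31\sqrt\eps\,n$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem A(a) from Proposition~\ref{prop:side}]
The triple $(X,Z,\Sc)$ has the same properties as $(X,Z,S)$. So the proposition provides a pair $(W',V_S)$ for one side of the cut and a pair $(W'',V_\Sc)$ for the other.

We put these on one probability space as follows. Given $(X,Z,S)$, draw $(W',V_S)$ from its conditional distribution given $(S,Z_S)$. Independently, draw $(W'',V_\Sc)$ from its conditional distribution given $(S,Z_\Sc)$. Properties (i)--(iii) still hold for each side. Let $Y:=(S,W',W'')$ and $V:=(V_S,V_\Sc)$.

Since $S$ is independent of $X$, and $W',W''$ are conditionally independent given $(Z,S)$,
\[
\rmI(X\,;\,Y)\le\rmI(Z\,;\,W',W''\,|\,S)\le\rmI(Z_S\,;\,W'\,|\,S)+\rmI(Z_\Sc\,;\,W''\,|\,S)\le2\eps n.
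\]
Let $\xi_Y:=\law(V_S\,|\,S,W')\times\law(V_\Sc\,|\,S,W'')$. This is a product measure by (ii). The chain rule and data processing give
\[
\E\,\rmD\big(\law(V\,|\,Y)\,\big\|\,\xi_Y\big)\le\rmI(W',V_S\,;\,W'',V_\Sc\,|\,S)\le\rmI(Z_S\,;\,Z_\Sc\,|\,S)=bn.
\]
With $\mu_Y:=\law(X\,|\,Y)$, Proposition~\ref{prop:Marton} and Jensen's inequality now give
\[
\E\,\dbar(\mu_Y,\xi_Y)\le\E\,d_n(X,Z)+\E\,d_n(Z,V)+\sqrt{b/2}\le a+62\sqrt\eps+\sqrt{b/2}\le64\sqrt\eps.\qedhere
\]
\end{proof}

\subsection{Selecting unaltered coordinates}

Let $R:=\{i:\ X_i\ne Z_i\}$, so $\E|R|=an$. Outside $R$ we can use the distribution of $X$, which does not depend on the cut, together with the small cut information of $Z$. However, revealing $R$ could cost information of order $a\log(1/a)n$. Instead we select coordinates outside $R$ in a sequence of passes, keeping each with probability $1/2$. Each pass costs only $O(an)$, and the later passes contain few coordinates.

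Let $g_1,\dots,g_n$ be independent of each other and of $(X,Z,S)$, with $\P(g_i=j)=2^{-j}$ for $j\ge1$. Define
\[
A_j:=\{i\in S\setminus R:\ g_i=j\},\qquad B:=\{i\in\Sc\setminus R:\ g_i=1\},\qquad W:=(B,X_B).
\]
Throughout this subsection and the next, fix $j\ge1$ and put
\[
A:=A_1\cup\dots\cup A_j,\qquad L:=(S,B,A_1,\dots,A_j),\qquad\Lambda:=jan\log2,\qquad\Theta:=bn+2\Lambda.
\]
Let $\pi$ be the distribution that $L$ would have if $R$ were always empty. The \textbf{status} of an index records whether it lies in $S$, and which of $B,A_1,\dots,A_j$ contains it, if any. Under $\pi$, different indices have independent statuses.

\begin{lem}\label{lem:select}
Each of $\rmD\big(\law(X,L)\,\|\,\mu\times\pi\big)$, $\rmI(X\,;\,L)$ and $\rmI(Z\,;\,L\,|\,S)$ is at most $\Lambda$.
\end{lem}

\begin{proof}
Given $(X,Z,S)$, the statuses are independent. An index outside $R$ has the same status distribution as under $\pi(\,\cdot\,|\,S)$. An index in $R$ lies in none of $B,A_1,\dots,A_j$. Under $\pi(\,\cdot\,|\,S)$, that outcome has probability $2^{-j}$ for an index in $S$, and $1/2$ for an index in $\Sc$. Therefore
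\[
\E\,\rmD\big(\law(L\,|\,X,Z,S)\,\big\|\,\pi(\,\cdot\,|\,S)\big)\le j\log2\cdot\E|R|=\Lambda.
\]
Average out $Z$, and recall that $S$ is uniform and independent of $X$. This gives the first bound, which implies the second. Averaging out $X$ instead gives the third.
\end{proof}

For $i\in[n]$, let
\[
A(i):=A_1\cup\dots\cup A_{j-1}\cup(A_j\cap[i-1]),\qquad B(i):=B\cap[i-1].
\]
For $i\notin A(i)$, define the following random probability measures on $K_i$:
\[
\alpha_i:=\mu_{i|A(i)}(\,\cdot\,|\,X_{A(i)}),\quad
\beta_i:=\mu_{i|B(i)}(\,\cdot\,|\,X_{B(i)}),\quad
\gamma_i:=\mu_{i|A(i)\cup B(i)}(\,\cdot\,|\,X_{A(i)\cup B(i)}).
\]
These are kernels of $\mu$ evaluated at random sets. They ignore any information that the sets themselves carry about $X$. The formula for $\beta_i$ makes sense for all $i$, does not involve $j$, and is determined by $W$.

\begin{lem}\label{lem:sides}
We have
\[
\E\sum_{i\in A_j}\rmD\big(\law(X_i\,|\,L,X_B,X_{A(i)})\,\big\|\,\alpha_i\big)\le\Theta,\qquad
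\E\sum_{i\in B}\rmD\big(\law(X_i\,|\,L,X_A,X_{B(i)})\,\big\|\,\beta_i\big)\le\Theta.
\]
\end{lem}

\begin{proof}
Given $L$, the tuples $X_A=Z_A$ and $X_B=Z_B$ are functions of $Z_S$ and $Z_\Sc$ respectively. By \eqref{eq:condition}, applied conditionally on $S$, and Lemma~\ref{lem:select},
\[
\rmI(X_A\,;\,X_B\,|\,L)\le\rmI(Z_S\,;\,Z_\Sc\,|\,L)\le bn+\rmI(Z\,;\,L\,|\,S)\le bn+\Lambda.
\]
Also $\E\,\rmD(\law(X_A\,|\,L)\,\|\,\mu_A)\le\rmI(X\,;\,L)\le\Lambda$. Hence
\[
\E\,\rmD\big(\law(X_A\,|\,L,X_B)\,\big\|\,\mu_A\big)=\rmI(X_A\,;\,X_B\,|\,L)+\E\,\rmD\big(\law(X_A\,|\,L)\,\big\|\,\mu_A\big)\le\Theta.
\]
Expand the left-hand side by the chain rule, listing $A_1,\dots,A_j$ in turn, each in increasing order. The terms from $A_j$ form the first sum in the lemma, and the other terms are non-negative. The second bound follows in the same way with $A$ and $B$ exchanged.
\end{proof}

\subsection{Predicting one side from the other}

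For $i\in A_j$, let
\begin{equation}\label{eq:Pi}
P_i:=\law\big(X_i\,\big|\,S,\ W,\ A_1,\dots,A_{j-1},\ A_j\cap[i],\ X_{A(i)}\big).
\end{equation}
Lemma~\ref{lem:sides} says that a coordinate is well predicted by the earlier coordinates on its own side of the cut. But until we reach that coordinate, it could still be assigned to either side. So the predictions from the two sides must nearly agree. The next lemma makes this precise.

\begin{lem}\label{lem:predict}
We have $\E\sum_{i\in A_j}h(P_i,\beta_i)^2\le81\,j\eps n$.
\end{lem}

\begin{proof}
\emph{Step 1: an exposure that does not reveal $S$.}\quad Let
\[
F_i:=\big(A_1,\dots,A_{j-1},\ A_j\cap[i-1],\ B(i),\ X_{A(i)},\ X_{B(i)}\big).
\]
Let $U_i$ equal $(\mathsf a,X_i)$ if $i\in A_j$, equal $(\mathsf b,X_i)$ if $i\in B$, and equal a dummy symbol otherwise. Then $F_i$ carries the same information as $(F_1,U_1,\dots,U_{i-1})$. Let $\rho_i$ be the conditional distribution of $U_i$ given $F_i$. Let $\rho_i^\circ$ be the corresponding kernel when $(X,L)$ has distribution $\mu\times\pi$. By the chain rule and Lemma~\ref{lem:select},
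\begin{equation}\label{eq:rho}
\E\sum_i\rmD(\rho_i\,\|\,\rho_i^\circ)\le\Lambda.
\end{equation}

Call $i$ \textbf{available} if it is not in $A_1\cup\dots\cup A_{j-1}$; this is determined by $F_i$. For available $i$, write
\[
\rho_i(\mathsf a,\cdot)=r_i^{\mathsf a}P_i^{\mathsf a},\qquad\rho_i(\mathsf b,\cdot)=r_i^{\mathsf b}P_i^{\mathsf b},
\]
where $r_i^{\mathsf a}:=\P(i\in A_j\,|\,F_i)$, $r_i^{\mathsf b}:=\P(i\in B\,|\,F_i)$, and $P_i^{\mathsf a},P_i^{\mathsf b}$ are probability measures on $K_i$. Under $\mu\times\pi$, the statuses are independent of each other and of $X$. So, for available $i$,
\[
\rho_i^\circ(\mathsf a,\cdot)=p^{\mathsf a}\gamma_i,\qquad\rho_i^\circ(\mathsf b,\cdot)=p^{\mathsf b}\gamma_i
\]
for some constants $p^{\mathsf a},p^{\mathsf b}$. Moreover $p^{\mathsf b}\ge1/4$, because $p^{\mathsf b}$ is the $\pi$-probability $1/4$ that $i\in B$, divided by the $\pi$-probability that $i$ is available.

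We have $\rmD(\rho_i\,\|\,\rho_i^\circ)\ge r_i^{\mathsf a}\rmD(P_i^{\mathsf a}\,\|\,\gamma_i)$ by the chain rule, and $\rmD(\rho_i\,\|\,\rho_i^\circ)\ge h(r_i^{\mathsf b}P_i^{\mathsf b},p^{\mathsf b}\gamma_i)^2$ by \eqref{eq:hell}. So \eqref{eq:rho} gives
\begin{equation}\label{eq:gammas}
\E\sum_{i\in A_j}h(P_i^{\mathsf a},\gamma_i)^2\le\Lambda,\qquad
\E\sum_{i\ \mathrm{available}}h(r_i^{\mathsf b}P_i^{\mathsf b},p^{\mathsf b}\gamma_i)^2\le\Lambda.
\end{equation}

\emph{Step 2: using the cut.}\quad On the event $\{i\in A_j\}$, the kernels $P_i$ and $P_i^{\mathsf a}$ both condition on data which determine $\alpha_i$ and which are determined by $(L,X_B,X_{A(i)})$. On $\{i\in B\}$, the kernel $P_i^{\mathsf b}$ conditions on data which determine $\beta_i$ and which are determined by $(L,X_A,X_{B(i)})$. By convexity, the bounds of Lemma~\ref{lem:sides} pass to these kernels. With \eqref{eq:hell}, this gives
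\begin{equation}\label{eq:thetas}
\E\sum_{i\in A_j}h(P_i,\alpha_i)^2\le\Theta,\qquad
\E\sum_{i\in A_j}h(P_i^{\mathsf a},\alpha_i)^2\le\Theta,\qquad
\E\sum_{i\ \mathrm{available}}r_i^{\mathsf b}\,h(P_i^{\mathsf b},\beta_i)^2\le\Theta.
\end{equation}

\emph{Step 3: comparing $\gamma_i$ with $\beta_i$.}\quad For available $i$, abbreviate $r=r_i^{\mathsf b}$, $p=p^{\mathsf b}$ and $P=P_i^{\mathsf b}$. The reverse triangle inequality in $\ell^2$ gives $|\sqrt r-\sqrt p|\le h(rP,p\gamma_i)$. Therefore
\begin{align*}
\sqrt p\,h(\gamma_i,\beta_i)&\le h(p\gamma_i,rP)+h(rP,r\beta_i)+h(r\beta_i,p\beta_i)\\
&\le2\,h(p\gamma_i,rP)+\sqrt r\,h(P,\beta_i).
\end{align*}
Since $p\ge1/4$, Minkowski's inequality and the last bounds in \eqref{eq:gammas} and \eqref{eq:thetas} give
\begin{equation}\label{eq:gammabeta}
\Big(\E\sum_{i\ \mathrm{available}}h(\gamma_i,\beta_i)^2\Big)^{1/2}\le4\sqrt\Lambda+2\sqrt\Theta.
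\end{equation}

\emph{Step 4.}\quad Every $i\in A_j$ is available. Apply the triangle inequality along the sequence $P_i,\alpha_i,P_i^{\mathsf a},\gamma_i,\beta_i$, and then Minkowski's inequality. By \eqref{eq:gammas}--\eqref{eq:gammabeta},
\[
\Big(\E\sum_{i\in A_j}h(P_i,\beta_i)^2\Big)^{1/2}\le4\sqrt\Theta+5\sqrt\Lambda.
\]
Finally, $\Lambda\le j\eps n\log2$ and $\Theta\le2j\eps n\log2$, and $4\sqrt{2\log2}+5\sqrt{\log2}<9$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:side}}

Keep $W=(B,X_B)$. Since $X_B=Z_B$, Lemma~\ref{lem:select} with $j=1$ gives
\[
\rmI(Z_S\,;\,W\,|\,S)\le\rmI(Z_S\,;\,Z_\Sc,B\,|\,S)\le bn+\rmI(Z\,;\,B\,|\,S)\le bn+an\log2\le\eps n.
\]
This proves (i).

To construct $V_S$, choose $J$ with $2^{-J}\le\sqrt\eps$. Reveal $(S,W)$, and then run through the pairs $(j,i)\in[J]\times[n]$ in lexicographic order. At step $(j,i)$, first reveal whether $i\in A_j$. If it is, then the conditional distribution of $X_i$ given everything revealed so far is the measure $P_i$ in \eqref{eq:Pi}. In that case reveal $X_i$, and use fresh randomness to generate $V_i$ so that $(X_i,V_i)$ is conditionally a maximal coupling of $P_i$ and $\beta_i$.

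The values $V_k$ from earlier steps do not alter the conditional distribution $P_i$, because they were generated from revealed data and fresh randomness. After the last step, draw $V_i\sim\beta_i$ independently for each $i\in S$ that has not yet been assigned a value.

Condition on $(S,W)$, so that the measures $\beta_i$ are fixed. For any $v\in\prod_{i\in S}K_i$, the quantity
\[
\prod_{i\in S\ \mathrm{assigned}}1_{\{V_i=v_i\}}\prod_{i\in S\ \mathrm{unassigned}}\beta_i(v_i)
\]
is a martingale during this procedure. Indeed, whenever a value $V_i$ is assigned, its conditional distribution given the past and the fact of its assignment is $\beta_i$. Comparing the initial and final values shows that $\law(V_S\,|\,S,W)=\prod_{i\in S}\beta_i$. This proves (ii).

For (iii), note that $Z_i=X_i$ when $i\in A_j$, and that $\E|A_j|\le2^{-j-1}n$. By \eqref{eq:hell}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:predict},
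\[
\E\,|\{i\in A_j:\ V_i\ne Z_i\}|\le\E\sum_{i\in A_j}h(P_i,\beta_i)\le9n\sqrt\eps\,\sqrt{j\,2^{-j-1}}.
\]
Every remaining index in $S$ either lies in $R$ or has $g_i>J$. Another use of the Cauchy--Schwarz inequality gives
\[
\sum_{j\ge1}\sqrt{j\,2^{-j-1}}\le\Big(\frac12\sum_{j\ge1}j\,2^{-j/2}\sum_{j\ge1}2^{-j/2}\Big)^{1/2}<3.2.
\]
So the expected number of disagreements is at most $(a+2^{-J}+28.8\sqrt\eps)n\le31\sqrt\eps\,n$. This completes the proof of the proposition, and hence of Theorem A. \qed

\section{Examples and limitations}

\subsection{Comparing the hypotheses}

\begin{ex}\label{ex:gain}
Let $n=2m$ with $m\ge2$. Let the first $m$ coordinates all equal one uniform bit. Independently, let the last $m$ be uniform among the tuples in $(\mathbb Z/p\mathbb Z)^m$ with sum zero. Then
\begin{gather*}
\TC=(m-1)\log2+\log p,\qquad\DTC=\log2+(m-1)\log p,\\
\Cut=(1-2^{1-m})\log(2p).
\end{gather*}
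For $p=2$, both TC and DTC equal $(n/2)\log2$, while $\Cut\le\log4$. As $p\to\infty$, all three tend to infinity. But replacing the last coordinate by an independent uniform one shows that $\Def\le(1+\log2)/n$ for every $p$.
\end{ex}

\subsection{Optimality of the bounds}

\begin{ex}\label{ex:bit}
Let all $n$ coordinates equal one uniform bit. Then $t\,\Gamma_t\le\DTC=\log2$. Any product approximation satisfies
\[
\ErrD\ge\E\,\TC(\mu_Y)=(n-1)\rmH(X_1\,|\,Y)=(n-1)(\log2-\Inf).
\]
Fix $t$ and a constant $C$. If $\ErrD\le C\,\Gamma_t$, then $\Inf\ge(1-o(1))\,t\,\Gamma_t$ as $n\to\infty$. So the information in Theorem B(a) has the best possible constant.
\end{ex}

\begin{ex}\label{ex:pairs}
Let $n=2m$. Let the pairs $(X_{2k-1},X_{2k})$ be independent, each consisting of two uniform signs with correlation $\rho>0$. The mutual information $\iota$ within a pair satisfies $\iota\le\rho^2$ and $\iota=\rho^2/2+O(\rho^4)$. Definition~\ref{dfn:gamma} gives $\Gamma_t=m\iota$ for every $t$, so $0<\Def(\mu)\le\rho^2/4$.

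Consider any product approximation. Let $u_i:=\E[X_i\,|\,Y]$, and let $c_k$ be the covariance of the $k^{\mathrm{th}}$ pair under $\mu_Y$. Pinsker's inequality gives $\E u_i^2\le2\,\rmI(X_i\,;\,Y)$. The odd coordinates are independent, and so are the even ones, so $\sum_i\rmI(X_i\,;\,Y)\le2\,\Inf$. Therefore
\begin{equation}\label{eq:cov}
\sum_k\E\,c_k=m\rho-\sum_k\E\,u_{2k-1}u_{2k}\ge m\rho-2\,\Inf.
\end{equation}

In any coupling of $\mu_Y$ with a product measure, $|c_k|$ is at most $4$ times the expected number of disagreements in the $k^{\mathrm{th}}$ pair. So \eqref{eq:cov} gives
\[
\Errd\ge\frac\rho8-\frac{\Inf}{2n}.
\]
If $\Inf\le Cn\cdot\Def(\mu)$ and $\rho$ is small enough in terms of $C$, then $\Errd\ge\rho/16\ge\frac18\sqrt{\Def(\mu)}$. Thus the square root in Theorem A(a) is optimal.

Now take $n=2$. Pinsker's inequality gives $\TC(\mu_Y)\ge c_1^2/2$. If $\Inf\le C\,\Gamma_t$ and $\rho$ is small, then \eqref{eq:cov} gives
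\[
\ErrD\ge\tfrac12(\rho-2\,\Inf)^2\ge(1-O(\rho))\,\Gamma_t.
\]
So the error in Theorem B(a) also has the best possible constant.
\end{ex}

\subsection{General metrics}

The proof of Theorem A uses the fact that nearby points agree exactly in most coordinates. Without this, the theorem fails, even if the nearby measures have no dependence at all across their cuts.

\begin{prop}\label{prop:metrics}
Let $n\ge4$ and $M<\infty$. There are finite metric spaces $K_1,\dots,K_n$ of diameter at most $1$, and a measure $\mu$ on their product, such that
\begin{enumerate}
\item[(a)] for every $S$, some $\lambda$ has $\rmI_\lambda(S)=0$ and $\dbar(\mu,\lambda)\le2/\log_2n$;
\item[(b)] every product approximation with $\Inf\le M$ has $\Errd\ge1/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta:=2/\log_2n$. Let $\mathcal E$ be the set of all $e=(\{i,j\},\omega)$, where $i\ne j$ and $\omega$ is a function from the subsets of $[n]$ to $\{i,j\}$. Let $\mathcal E_i$ consist of those $e$ whose pair contains $i$, and let
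\[
\mathcal E_{i,S}:=\big\{(\{i,j\},\omega)\in\mathcal E_i:\ S\text{ separates }i\text{ from }j,\text{ and }\omega(S)=i\big\}.
\]
For a large integer $q$, put $K_i:=[q]^{\mathcal E_i}$. Define $d_i(x,x'):=\min\{1,\delta k\}$, where $k\in\{0,1,\dots,\infty\}$ is the least number of sets $\mathcal E_{i,S}$ that cover $\{e:\ x_e\ne x'_e\}$. This is a metric. Let $(\theta_e)_{e\in\mathcal E}$ be independent and uniform in $[q]$, and let $X_i:=(\theta_e)_{e\in\mathcal E_i}$.

Given $S$, overwrite the entries of each $X_i$ indexed by $\mathcal E_{i,S}$ with a constant. This moves each coordinate by at most $\delta$. Afterwards no $\theta_e$ appears on both sides of the cut, which proves (a).

For (b), couple $X$ optimally with $V\sim\xi_Y$, conditionally on $Y$. Fix $e=(\{i,j\},\omega)$, and let
\[
N_Y:=\{u\in[q]:\ \P(V_{i,e}=u\,|\,Y)\ge q^{-1/2}\}.
\]
This set has at most $\sqrt q$ elements. Since $\rmI(\theta_e\,;\,Y)\le M$, data processing applied to the event $\{\theta_e\in N_Y\}$ gives $\P(\theta_e\in N_Y)\le2(M+\log2)/\log q$. Since $V_i$ and $V_j$ are independent given $Y$, we also have $\P(V_{i,e}=V_{j,e}\notin N_Y)\le q^{-1/2}$. The size of $\mathcal E$ depends only on $n$. So we can choose $q$, depending only on $n$ and $M$, such that with probability at least $1/2$ no $e$ satisfies $V_{i,e}=V_{j,e}=\theta_e$.

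Assume that this event occurs, and let $G:=\{i:\ d_i(X_i,V_i)<1\}$. For each $i\in G$, choose a family $\mathcal S_i$ of fewer than $1/\delta$ sets $S$ for which the sets $\mathcal E_{i,S}$ cover the disagreements between $X_i$ and $V_i$. Any two distinct $i,j\in G$ are separated by some $S\in\mathcal S_i\cap\mathcal S_j$. Otherwise we could choose $\omega$ equal to $j$ on the separating members of $\mathcal S_i$, and equal to $i$ on the separating members of $\mathcal S_j$. The resulting $e$ would satisfy $V_{i,e}=V_{j,e}=\theta_e$.

We finish with the standard proof of Hansel's lemma \cite{Han64}. For each $S$, choose one of $S$ and $\Sc$ by an independent fair coin. Say that $i\in G$ survives if it lies on the chosen side for every $S\in\mathcal S_i$. At most one index survives, and each does so with probability at least $2^{-1/\delta}=n^{-1/2}$. Hence $|G|\le\sqrt n$, and so $d_n(X,V)\ge1-n^{-1/2}\ge1/2$. Taking expectations proves (b).
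\end{proof}

\section{Directions for further research}

The cut defect adds a transportation distance $a$ to a normalized mutual information $b$, as in \eqref{eq:ab}. Example~\ref{ex:pairs} shows that the order $\sqrt{a+b}$ in Theorem A is optimal as a function of the sum, and it does so with $a=0$. We do not know the best dependence on $a$ by itself.

\begin{ques}
For Hamming metrics, can the error in Theorem A(a) be improved to $O(a+\sqrt b)$?
\end{ques}

The constants $2$ and $64$ in Theorem A have not been optimized. The constants in Theorem B(a) are separately optimal, but different examples show this, and so their combination might be improvable.

\begin{ques}
What is the best constant that can replace $2+1/\kappa$ in Corollary~\ref{cor:tradeoff}?
\end{ques}

\begin{thebibliography}{99}\small

\bibitem{Aus18} T. Austin, Measure concentration and the weak Pinsker property. \emph{Publ. Math. IH\'ES} 128 (2018), 1--119.

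\bibitem{Aus20} T. Austin, Multi-variate correlation and mixtures of product measures. \emph{Kybernetika} 56 (2020), 459--499. arXiv:1809.10272.

\bibitem{BJKS04} Z. Bar-Yossef, T. S. Jayram, R. Kumar and D. Sivakumar, An information statistics approach to data stream and communication complexity. \emph{J. Comput. System Sci.} 68 (2004), 702--732.

\bibitem{BZ09} J. Buzzi and L. Zambotti, A probabilistic study of neural complexity. arXiv:0908.1006.

\bibitem{CCL25} S. Chen, K. Cong and J. Li, Optimal inference schedules for masked diffusion models. arXiv:2511.04647.

\bibitem{CGFS86} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{DHW26} D. Dmitriev, Z. Huang and Y. Wei, Efficient sampling with discrete diffusion models: sharp and adaptive guarantees. arXiv:2602.15008.

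\bibitem{Due81} G. Dueck, The strong converse to the coding theorem for the multiple-access channel. \emph{J. Combin. Inform. System Sci.} 6 (1981), 187--196.

\bibitem{EM21} A. El Alaoui and A. Montanari, An information-theoretic view of stochastic localization. arXiv:2109.00709.

\bibitem{Eld18} R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530.

\bibitem{EFKY16} D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff, Geometric stability via information theory. \emph{Discrete Anal.} (2016), Paper No. 10.

\bibitem{GG84} S. Geman and D. Geman, Stochastic relaxation, Gibbs distributions, and the Bayesian restoration of images. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 6 (1984), 721--741.

\bibitem{Han75} T. S. Han, Linear dependence structure of the entropy space. \emph{Inform. Control} 29 (1975), 337--368.

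\bibitem{Han78} T. S. Han, Nonnegative entropy measures of multivariate symmetric correlations. \emph{Inform. Control} 36 (1978), 133--156.

\bibitem{Han64} G. Hansel, Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables. \emph{C. R. Acad. Sci. Paris} 258 (1964), 6037--6040.

\bibitem{JKCP26} G. Jakhar, G. R. Kurri, S. Chillara and V. M. Prabhakaran, On Han- and Shearer-type information inequalities: equality conditions and combinatorial applications. arXiv:2610.18693.

\bibitem{MT10} M. Madiman and P. Tetali, Information inequalities for joint distributions, with interpretations and applications. \emph{IEEE Trans. Inform. Theory} 56 (2010), 2699--2713.

\bibitem{Mar86} K. Marton, A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32 (1986), 445--446.

\bibitem{Mar96} K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24 (1996), 857--866.

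\bibitem{RT12} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA} (2012), 373--387.

\bibitem{TSE94} G. Tononi, O. Sporns and G. M. Edelman, A measure for brain complexity: relating functional segregation and integration in the nervous system. \emph{Proc. Natl. Acad. Sci. USA} 91 (1994), 5033--5037.

\bibitem{Wai26} M. J. Wainwright, The data geometry of masking diffusion: certified-optimal schedules via unmasking growth complexity. arXiv:2608.13520.

\bibitem{Wat60} S. Watanabe, Information theoretical analysis of multivariate correlation. \emph{IBM J. Res. Develop.} 4 (1960), 66--82.

\end{thebibliography}

\end{document}
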